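\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sol}{sol}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gs}{\mathfrak s}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Existence of differential zeros of period integrals]{Existence of differential zeros of period integrals of Calabi--Yau hypersurfaces}
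\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta$ be a constant coefficient differential operator of order $d\geq1$ on the space of Calabi--Yau hypersurfaces in $\PP^{n-1}$, the order being counted modulo the Veronese relations. We study the locus $\cN(\delta)$ of smooth hypersurfaces at which $\delta$ kills all period integrals. Chen, Huang, Lian and Yau proved that it is non-empty for homogeneous operators when $n=2$, and for a dense set of first order operators when $n=3$. We prove that $\cN(\delta)$ is non-empty for every $\delta$ of order $d$ if and only if $d=1$ or $n\leq4$. In these cases it has a component of the expected codimension. In all other cases it is empty for general $\delta$. We also remove the homogeneity hypothesis from their algebraicity theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Locating the zeros of a hypergeometric function is a classical problem. Period integrals of Calabi--Yau (CY) hypersurfaces are hypergeometric functions of many variables. They are multivalued, and a monodromy invariant form of the problem asks for the points at which a given derivative of \emph{every} period vanishes. This question was raised by Chen, Huang and Lian \cite{CHL} and studied by Chen, Huang, Lian and Yau \cite{CHLY}. It imposes many equations on an affine variety, so the existence of a solution is not automatic. In this paper we determine, for projective spaces, the dimensions and orders in which a solution always exists.

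Let $X$ be a projective manifold with $K_X^{-1}$ very ample, on which a connected algebraic group $G$ acts with finitely many orbits. Let $V^\vee=\Gamma(X,K_X^{-1})$, and let $B\subset V^\vee$ be the set of smooth sections. The period integrals of the family of CY hypersurfaces over $B$ solve a regular holonomic system $\tau$, the tautological system of \cite{LSY,LY}. For $\delta\in D_{V^\vee}$ put
\[
\cN(\delta)=\{f\in B\mid \delta\gs(f)=0\text{ for all }\gs\in\sol(\tau)_f\}.
\]

Our main case is $X=\PP^{n-1}$ and $G=SL_n$, with $n\geq2$. Here the solutions of $\tau$ on $B$ are exactly the periods \cite{BHLSY}. Write $S=\C[x_1,\dots,x_n]$, so that $V^\vee=S_n$ consists of the forms $f=\sum a_Ix^I$ of degree $n$. Put $R_k=S_{nk}$ and $R=\bigoplus_kR_k$. There is a surjective ring homomorphism
\[
\C[\pa]\to R,\qquad \delta\mapsto h_\delta,\qquad \pa/\pa a_I\mapsto x^I .
\]
Its kernel annihilates all periods, so we may write $\cN(h_\delta)$ for $\cN(\delta)$. If $h_\delta=0$ then $\cN(\delta)=B$, and if $h_\delta$ is a nonzero constant then $\cN(\delta)=\emptyset$. Otherwise $h_\delta\in R_{\leq d}\setminus R_{\leq d-1}$ for some $d\geq1$, which we call the \emph{effective order} of $\delta$. The locus $\cN(\delta)$ is then locally defined by $r(n,d)$ equations, where
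\[
r(n,d)=\#\big\{I\in\{0,\dots,n-2\}^n\ \big|\ |I|\in\{0,n,\dots,nd\}\big\}.
\]
For example $r(2,d)=1$, $r(3,d)=2$, $r(4,1)=20$, and $r(4,d)=21$ for $d\geq2$.

Non-emptiness is proved in \cite{CHLY} in two situations. For $n=2$ it holds for all homogeneous $\delta\in\C[\pa]$ of positive order \cite[Proposition 5.1]{CHLY}. For $n=3$, the main theorem \cite[Theorem 7.4]{CHLY} treats first order operators whose coefficients are Gaussian integers satisfying certain congruences. A dense open set of first order operators is deduced from it, and \cite[\S7.3]{CHLY} considers those for which $h_\delta$ is a smooth cubic. Huang, Lian, Yau and Yu \cite{HLYY} later extended the explicit equations for $\cN(\delta)$ to a class of flag varieties. We know of no earlier existence theorem for general operators when $n\geq4$, or when $n=3$ and $d\geq2$.

\begin{thm}\label{main}
Let $X=\PP^{n-1}$, $n\geq2$ and $d\geq1$.
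\begin{enumerate}
\item Suppose that $d=1$ or $n\leq4$. Then for every $\delta\in\C[\pa]$ of effective order $d$, homogeneous or not, $\cN(\delta)$ is non-empty and has an irreducible component of codimension exactly $r(n,d)$ in $B$. If $n\leq3$, it meets every $GL_n$-orbit in $B$.
\item Suppose that $d\geq2$ and $n\geq5$. Then $\cN(\delta)=\emptyset$ for all $\delta$ in a dense Zariski open subset of $\C[\pa]_d$, and likewise of $\C[\pa]_{\leq d}$.
\end{enumerate}
\end{thm}

In particular, every homogeneous constant coefficient operator of positive order kills all the periods at some smooth plane cubic of any prescribed $j$-invariant when $n=3$, and at some smooth quartic surface when $n=4$.

The algebraicity of $\cN(\delta)$ is proved in \cite[Theorem 1.4]{CHLY} for $\delta$ homogeneous under scaling, using the local constancy of $\sol(\tau)$ on $B$. We observe that homogeneity is not needed.

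\begin{thm}\label{alg}
For every $X$ as above and every $\delta\in D_{V^\vee}$, the set $\cN(\delta)$ is constructible. If $\sol(\tau)$ is locally constant on $B$, then $\cN(\delta)$ is Zariski closed in $B$.
\end{thm}

Section \ref{s:coinv} contains the background and the proof of Theorem \ref{alg}. In Section \ref{s:red} we reduce Theorem \ref{main}(1) to a dimension statement for a single operator, the one for which $h_\delta$ is a power of a linear form. We prove that statement for $n\leq3$ in Section \ref{s:cubic}, for $d=1$ in Section \ref{s:first}, and for $n=4$ in Section \ref{s:K3}. The last case is the hardest, and the required surface is found by a $p$-adic construction. Section \ref{s:empty} proves Theorem \ref{main}(2), and shows that even the first order statement fails for some other flag varieties.

\section{Coinvariants and algebraicity}\label{s:coinv}

\begin{proof}[Proof of Theorem \ref{alg}]
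By \cite[Theorem 2.1]{CHLY}, a point $f\in B$ lies in $\cN(\delta)$ if and only if the class of $\delta$ in $\tau/\gm_f\tau$ is zero, where $\gm_f$ is the ideal of $f$. Let $Z\subset B$ be smooth, irreducible and locally closed. The algebraic $D_Z$-module $\cO_Z\otimes_{\cO_{V^\vee}}\tau$ is holonomic, hence is a vector bundle on a dense open subset $Z^0\subset Z$ \cite[Chapter 3]{HTT}. Its fibers are the spaces $\tau/\gm_f\tau$, and $\delta$ defines an algebraic section. So $\cN(\delta)\cap Z^0$ is Zariski closed in $Z^0$. By noetherian induction $\cN(\delta)$ is constructible.

If $\sol(\tau)$ is locally constant, then $\cN(\delta)$ is closed in the analytic topology of $B$. A constructible set with this property is Zariski closed.
\end{proof}

From now on $X=\PP^{n-1}$. For $f\in B$ let $J_f\subset S$ be the Jacobian ideal, and put
\[
H_f=R\Big/\Big(R\cap\sum_i(\pa_{x_i}+f_{x_i})S\Big).
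\]
We write $[h]_f$, or just $[h]$, for the class of $h\in R$. We use two known facts.

\smallskip
\noindent\textbf{(A)} \cite[Theorem 2.9, Lemma 2.12]{BHLSY} The formula $([h_\delta]_f,\gs)\mapsto\delta\gs(f)$ defines a perfect pairing $H_f\times\sol(\tau)_f\to\C$.

\smallskip
\noindent\textbf{(B)} (\cite{G}; see also the proof of \cite[Lemma 6.1]{CHLY}.) Homogeneous elements of $R$ which form a basis of $R/(R\cap J_f)$ also form a basis of $H_f$. Those of them lying in $R_{\leq d}$ span $[R_{\leq d}]_f$.
\smallskip

By (A),
\[
\cN(h)=\{f\in B\mid [h]_f=0\}.
\]
The condition $[h]_f=0$ is preserved by a simultaneous linear substitution in $h$ and $f$. Also by (A), a local basis of $\sol(\tau)$ identifies the nearby spaces $H_f$ with one another. In this \emph{period trivialization},
\begin{equation}\label{deriv}
\frac{d}{ds}\Big|_{s=0}[h]_{f+sv}=[vh]_f\qquad(v\in S_n).
\end{equation}

The Hilbert series of $S/J_f$ is $(1+t+\dots+t^{n-2})^n$. So by (B) the space $[R_{\leq d}]_f$ has dimension $r(n,d)$. The coordinates of $[h]_f$ in a basis as in (B) are obtained by repeated division by the $f_{x_i}$, and are regular in $f$ wherever the chosen elements remain a basis. Hence the spaces $[R_{\leq d}]_f$ form an algebraic quotient bundle of $B\times R_{\leq d}$. Finally, Euler's formula gives
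\begin{equation}\label{euler}
[fP]_f=-(k+1)[P]_f\qquad(P\in R_k).
\end{equation}
In particular $[R_d]_f=[R_{\leq d}]_f$.

\section{Reduction to a power of a linear form}\label{s:red}

We use the familiar degeneration of a vector to a highest weight vector. Non-emptiness of $\cN(h)$ need not be an open condition on $h$, but the existence of a component of the expected codimension is.

\begin{prop}\label{red}
Let $Y$ be either $B$ or a $GL_n$-orbit in $B$, and let $r=r(n,d)$. Suppose that, for some nonzero $\ell\in S_1$, the set $\cN(\ell^{nd})\cap Y$ has an irreducible component of codimension $r$ in $Y$. Then so does $\cN(h)\cap Y$ for every $h\in R_{\leq d}\setminus R_{\leq d-1}$.
\end{prop}

\begin{proof}
The variety
\[
\cI=\{(f,h)\in Y\times R_{\leq d}\mid[h]_f=0\}
\]
is a vector bundle over $Y$. It is therefore smooth and irreducible, of dimension $\dim Y+\dim R_{\leq d}-r$. The fiber of the projection $\pi:\cI\to R_{\leq d}$ over $h$ is $\cN(h)\cap Y$, and all its components have dimension at least $\dim Y-r$. The points at which the fiber has exactly this local dimension form an open subset $\cI^0$. On $\cI^0$ the map $\pi$ is an equidimensional morphism of smooth varieties, so it is flat and hence open.

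Thus $O=\pi(\cI^0)$ is open in $R_{\leq d}$. It is stable under $GL_n$ and under nonzero scalars, so it contains $x_1^{nd}$ by hypothesis. Given $h\in R_{\leq d}\setminus R_{\leq d-1}$, we may assume after a linear substitution that $x_1^{nd}$ has coefficient $1$ in $h$. Then
\[
\lim_{t\to0}t^{nd}h(t^{-1}x_1,x_2,\dots,x_n)=x_1^{nd},
\]
and so $h\in O$.
\end{proof}

\section{Non-emptiness of $\cN(\delta)$: $\PP^1$ and $\PP^2$}\label{s:cubic}

\begin{lem}\label{tangent}
Let $n=3$ and $f\in B$. If the line $x=0$ is tangent to the cubic $f=0$, then $[x^{3d-1}S_1]=H_f$ for all $d\geq1$.
\end{lem}

\begin{proof}
Choose coordinates $x,y,z$ in which $f|_{x=0}$ is $y^2z$ or $y^3$. By smoothness at $(0:0:1)$, the coefficient of $xz^2$ is nonzero. Rescaling and completing powers, we may assume that
\[
f\equiv y^2z+xz^2\quad\text{or}\quad f\equiv y^3+xz^2\pmod{x^2S_1}.
\]
Let $\xi=x\pa_x+\kappa y\pa_y-\frac12z\pa_z$, with $\kappa=\frac14$ or $\kappa=0$ respectively. Then $\xi f\in x^2S_1$, and for $P\in R$ we have
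\[
[\xi P+(\tfrac12+\kappa)P]=-[P\,\xi f].
\]
Put $W_d=[x^{3d-1}S_1]$. Applying this relation to monomials gives
\[
[x^{3d}]\in W_{d+1}\quad(d\geq0),\qquad W_d\subset[x^{3d+1}S_2]\quad(d\geq1).
\]
Modulo $x^2$, the pair $(f_y,f_z)$ is $(2yz,y^2+2xz)$ or $(3y^2,2xz)$. In both cases
\begin{equation}\label{xS2}
xS_2\subset x^2S_1+S_1f_y+S_1f_z.
\end{equation}
For $l\in S_1$ we have $[x^{3d}lf_y]=-l_y[x^{3d}]$, and similarly for $f_z$. Hence $[x^{3d+1}S_2]\subset W_{d+1}$, and so $W_d\subset W_{d+1}$.

It remains to prove that $W_1=H_f$. Modulo $x$, the ideal $J_f$ contains $y^2$ and $z^2$, hence all cubics. With \eqref{xS2} this gives $S_3=x^2S_1+(J_f)_3$. Since $[(J_f)_3]\subset\C[1]\subset W_1$, we get $W_1=[R_{\leq1}]=H_f$.
\end{proof}

\begin{prop}\label{n23}
Theorem \ref{main}(1) holds for $n\leq3$.
\end{prop}

\begin{proof}
Fix $f\in B$. Here $\dim H_f=r(n,d)=n-1$. The set
\[
Z=\{\ell\in\PP(S_1)\mid[\ell^{nd}]_f=0\}
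\]
is defined by $n-1$ forms of positive degree on $\PP^{n-1}$, so it is non-empty. We claim that it is finite. For $n=2$ this holds because the powers $\ell^{2d}$ span $R_d$, and $[R_d]\neq0$. For $n=3$, a curve in $Z$ would meet the dual curve of the cubic. At a point of intersection, Lemma \ref{tangent} says that the map $S_1\to H_f$, $\ell\mapsto[\ell^{3d}]$, is a submersion. That point is then isolated in $Z$, a contradiction.

For $A\in GL_n$, we have $f\circ A\in\cN(x_1^{nd})$ if and only if $x_1\circ A^{-1}\in Z$. Hence $\cN(x_1^{nd})$ meets the orbit of $f$ in a non-empty set of pure codimension $n-1$. At a point of this set, $\cN(x_1^{nd})$ also has codimension $n-1$ in $B$. Now apply Proposition \ref{red} to the orbit and to $B$.
\end{proof}

\section{Non-emptiness of $\cN(\delta)$: first order operators}\label{s:first}

In this section $n\geq4$. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and put
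\[
\mathbf1=(1,\dots,1),\qquad I_j=e_j+(n-1)e_{j+1}\ \ (2\leq j\leq n-1),\qquad \mathcal E=\{\mathbf1,I_2,\dots,I_{n-1}\}.
\]
For $\ep\in\C$ let $\ell=x_1+x_2+\ep(x_3+\dots+x_{n-1})$, and write $\ell^n=\sum h_Ix^I$. Define $\rho=\rho(\ep)\in\C^n$ by
\[
\rho_2=1,\qquad \rho_j+(n-1)\rho_{j+1}=h_{I_j}\ \ (2\leq j\leq n-1),\qquad\sum_j\rho_j=0.
\]

\begin{lem}\label{weights}
Let $\ep=0$. If $x^I$ has degree $n$ and $I\notin\mathcal E$, then $\rho\cdot I\neq0$.
\end{lem}

\begin{proof}
Put $q=1/(n-1)$. Then $\rho_j=(-q)^{j-2}$ for $j\geq2$, and $1-q<-\rho_1<1$. So the numbers $|\rho_j|$ are distinct and at most $1$. Write $I=(i_1,\dots,i_n)$, and suppose that $I\neq\mathbf1$ and
\[
0=\rho\cdot I=\sum_{j\geq2}(i_j-i_1)(-q)^{j-2}.
\]
Let $k$ be the largest index with $i_k\neq i_1$. Then $k\geq3$, and clearing denominators shows that $n-1$ divides $i_k-i_1$. Hence $I=e_j+(n-1)e_m$ for some $j$ and some $m\in\{1,k\}$, and $\rho_j=-(n-1)\rho_m$. If $m=1$, then $|\rho_j|>n-2>1$, which is impossible. So $m=k$ and $\rho_j=\rho_{k-1}$. Thus $I=I_{k-1}$.
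\end{proof}

For small $\ep$ we can therefore define
\[
\xi=\sum_j\rho_jx_j\pa_{x_j},\qquad f_\ep=\sum_{j=2}^{n-1}x^{I_j}+\sum_{I\notin\mathcal E}\frac{h_I}{\rho\cdot I}\,x^I.
\]
Since $h_{\mathbf1}=0$, we have $\xi f_\ep=\ell^n$. Also $\tr\xi=0$.

\begin{lem}
$f_\ep\in B$ for all small $\ep$.
\end{lem}

\begin{proof}
It suffices to treat $f_0=g(x_1,x_2)+\sum_{j=2}^{n-1}x_jx_{j+1}^{n-1}$. With $a=n\rho_1$ and $b=\rho_2-\rho_1$, partial fractions give
\[
g(1,-1)=\sum_{k=0}^n\binom nk\frac{(-1)^k}{a+kb}=\frac{n!\,b^n}{\prod_{k=0}^n(a+kb)}\neq0.
\]
Consider a critical point of $f_0$. The equations $x_j\pa_{x_j}f_0=0$ for $j=n,\dots,3$ show in turn that all the monomials $x^{I_j}$ vanish there. Then $f_0=0$ gives $g=0$, while $\xi f_0=0$ gives $x_1+x_2=0$. Hence $x_1=x_2=0$. The equations $\pa_{x_j}f_0=0$ for $j=2,\dots,n-1$ now give $x_3=\dots=x_n=0$.
\end{proof}

\begin{prop}\label{first}
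Theorem \ref{main}(1) holds for $d=1$ and $n\geq4$.
\end{prop}

\begin{proof}
Regard $\mathfrak{gl}_n$ as the space of linear vector fields. For $f\in B$ the partials of $f$ have no linear syzygy, so $\eta\mapsto\eta f$ is an isomorphism $\mathfrak{gl}_n\to(J_f)_n$. By (B), the kernel of $R_{\leq1}\to H_f$ consists of the elements $\eta f+\tr\eta$. So the projection $\pi$ in the proof of Proposition \ref{red}, for $Y=B$, is the map
\[
\pi:\mathfrak{gl}_n\times B\to R_{\leq1},\qquad(\eta,f)\mapsto\eta f+\tr\eta.
\]
We have $\pi(\xi,f_\ep)=\ell^n$. By Proposition \ref{red} it suffices to show that $\pi$ is a submersion at $(\xi,f_\ep)$ for small $\ep\neq0$.

For such $\ep$ we have $\rho\cdot I_j=h_{I_j}\neq0$ when $j\leq n-2$. So the subspace $\xi S_n$ of the image of $d\pi$ is spanned by all monomials of degree $n$ other than $x^{\mathbf1}$ and $x^{I_{n-1}}$. The only term of $f_\ep$ involving $x_n$ is $x^{I_{n-1}}$. Therefore, modulo $\xi S_n$, the directions $x_1\pa_{x_1}$, $x_n\pa_{x_n}$, $x_n\pa_{x_1}$ in $\mathfrak{gl}_n$ have images
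\[
1,\qquad 1+(n-1)x^{I_{n-1}},\qquad 2c\,x^{\mathbf1},
\]
where $c\neq0$ is the coefficient of $x_1^2x_2\cdots x_{n-1}$ in $f_\ep$. Hence $d\pi$ is onto.
\end{proof}

\section{Periods of quartic surfaces}\label{s:K3}

In this section $n=4$ and $d\geq2$. The variables are $x,y,z,w$, and $h=x^{4d}$. By \eqref{deriv}, the differential of $f\mapsto[h]_f$ is
\[
T_f:S_4\to H_f,\qquad v\mapsto[vh]_f.
\]

\begin{thm}\label{K3}
There is an $f\in\cN(h)$ for which $T_f$ is surjective.
\end{thm}

At such a point $\cN(h)$ is smooth of codimension $21$. Together with Propositions \ref{red}, \ref{n23} and \ref{first}, this will prove Theorem \ref{main}(1).

We first find a point of $\cN(h)$ at which the periods reduce to integrals on a line with six punctures, of the kind studied by Deligne and Mostow \cite{DM}. We then deform this point inside $\cN(h)$ to make $T_f$ surjective.

\subsection{Quartics with an automorphism of order three}

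Let $V^0\subset S_4$ be the space of forms $F(x,y,z)+L(x,y,z)w^3$. For $f\in B\cap V^0$, the exponent of $w$ modulo $3$ defines a grading
\[
H_f=H^{(0)}\oplus H^{(1)}\oplus H^{(2)},
\]
and $T_f$ is graded. The summands form subbundles over $B\cap V^0$. By \eqref{deriv} they are stable under differentiation along $V^0$, so they are constant in the period trivialization.

\begin{lem}\label{block2}
Let $f=F+Lw^3\in B\cap V^0$, with $x,z,L$ linearly independent. Let $q(x,z)$ be the restriction of $F$ to $L=0$.
\begin{enumerate}
\item $H^{(2)}=[w^2\C[x,z]_2]$.
\item If $\psi\in\C[x,z]$ is a form of degree $\equiv3\pmod4$, then
\[
[w^2(\psi_x+\psi q_x)]=[w^2(\psi_z+\psi q_z)]=0.
\]
\item If $q(0,1)\neq0$, then $H^{(2)}$ lies in the image of $T_f$.
\end{enumerate}
\end{lem}

\begin{proof}
Use $x,L,z,w$ as coordinates. A nonzero critical point of $q$ would give one of $f$, on taking $L=0$ and $w^3=-F_L$. Hence $\C[x,z]/(q_x,q_z)$ vanishes in degrees greater than $4$. Modulo $J_f$ we have $w^3\equiv-F_L$ and $w^2L\equiv w^2q_x\equiv w^2q_z\equiv0$. So (1) follows from (B).

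If $P$ does not involve $w$, then $3[w^2LP]=[(\pa_w+f_w)P]=0$. Applying $\pa_x+f_x$ and $\pa_z+f_z$ to $w^2\psi$ now gives (2).

For (3), let $\phi\in\C[x,z]_2$. Division by $q_z$ with respect to $z$ gives $\phi q=\psi q_z+x^4\phi_1$, with $\psi$ cubic and $\phi_1$ quadratic. By (2) and Euler's formula, $[x^{4e}w^2\phi q]=-(e+1)[x^{4e}w^2\phi]$ for $e\geq0$. Using (2) again, we get
\[
[x^{4e}w^2(\psi_z-(e+1)\phi)]=[x^{4e+4}w^2\phi_1].
\]
The linear map $\phi\mapsto\psi_z$ is triangular in the basis $x^2,xz,z^2$, with eigenvalues $\frac14,\frac12,\frac34$. Hence $[x^{4e}w^2\C[x,z]_2]\subset[x^{4e+4}w^2\C[x,z]_2]$ for all $e\geq0$. Now (3) follows from (1).
\end{proof}

\subsection{Six points on a line}

Let $u_1,\dots,u_6\in\C$ be distinct, and put
\[
l_j=y-u_jx,\qquad g=l_1l_2l_3l_4,\qquad f_0=g+l_5z^3+l_6w^3.
\]
Then $f_0\in B$. Indeed, at a critical point we have $l_5z=l_6w=g=0$. If $(x,y)\neq0$, this forces $z=w=0$ and then $dg=0$, which is impossible. If $x=y=0$, then $z^3dl_5+w^3dl_6=0$ gives $z=w=0$.

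In this subsection all classes are taken in $H_{f_0}$. The exponents of $z$ and $w$ modulo $3$ give a grading $H_{f_0}=\bigoplus_{0\leq i,k\leq2}H_{ik}$. Modulo $J_{f_0}$, both $z^3$ and $w^3$ are forms in $x,y$. So by (B), $H_{ik}$ is spanned by classes $[\phi(x,y)z^iw^k]$.

Let $P=\phi(x,y)z^{3\al-1}w^{3\be-1}\in R$ be homogeneous, and define $\mu$ by $\deg P=4(\al+\be+\mu-1)$. Then
\begin{equation}\label{shift}
[l_5z^3P]=-\al[P],\qquad[l_6w^3P]=-\be[P],\qquad[gP]=-\mu[P].
\end{equation}
The first two relations come from differentiating $zPe^{f_0}$ in $z$ and $wPe^{f_0}$ in $w$. The third then follows from \eqref{euler}.

Fix $i,k\in\{0,1\}$, and define
\[
\nu_5=\frac{i+1}3,\qquad\nu_6=\frac{k+1}3,\qquad\nu_1=\dots=\nu_4=d+1-\nu_5-\nu_6,
\]
\[
\Theta=\Theta_{ik}(u)=\prod_{j=1}^6(u-u_j)^{\nu_j},\qquad N=\sum_j\nu_j=4d+2-i-k.
\]
We expand $\Theta=u^N+\cdots$ as a Laurent series at $\infty$, and let $Q=Q_{ik}$ be its polynomial part. Let $U=\PP^1\setminus\{u_1,\dots,u_6\}$. Let $H^1(\Theta)$ be the space of forms $\psi\,du/\Theta$ regular on $U$, with $\psi$ rational, modulo differentials of functions $\psi/\Theta$ regular on $U$. This is the first cohomology of a nontrivial rank one local system on $U$. Since $\chi(U)=-4$, it has dimension $4$ \cite[\S2]{DM}.

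Each such form can be written as $\Phi(1,u)\,du$, where
\[
\Phi=\phi(x,y)\,g^{-\mu}l_5^{-\al}l_6^{-\be}
\]
is homogeneous of degree $-2$, $\phi$ is a polynomial, and $\mu,\al,\be$ are positive and congruent to $\nu_1,\nu_5,\nu_6$ modulo $\Z$. Let $\gamma(t)=e^{\pi\sqrt{-1}\,t}\,\Gamma(t)$, so that $\gamma(t+1)=-t\gamma(t)$. Put
\[
\sigma(\Phi)=\frac{[\phi\,z^{3\al-1}w^{3\be-1}]}{\gamma(\mu)\gamma(\al)\gamma(\be)}.
\]

\begin{lem}\label{sigma}
$\sigma$ induces a surjective linear map $H^1(\Theta_{ik})\to H_{ik}$.
\end{lem}

\begin{proof}
By \eqref{shift}, $\sigma(\Phi)$ does not depend on the choice of denominator. The image contains all classes $[\phi(x,y)z^iw^k]$, so it is $H_{ik}$.

Let $D$ be a constant vector field in $x,y$, and let $\Psi=\psi\,g^{-\mu}l_5^{-\al}l_6^{-\be}$ have degree $-1$. The product rule gives
\[
\sigma(D\Psi)=\frac{[(D\psi+\psi Df_0)z^{3\al-1}w^{3\be-1}]}{\gamma(\mu)\gamma(\al)\gamma(\be)}=0.
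\]
An exact form corresponds to $\Phi=A_y/x$, where $A$ is an expression of the same kind of degree $0$. Since $xA_x+yA_y=0$, we have $A_y/x=-(\pa_x+u_5\pa_y)(A/l_5)$. So $\sigma$ kills exact forms.
\end{proof}

Put $E_j=g/l_j$ for $j\leq4$, $E_5=z^3$ and $E_6=w^3$. Note that $\sum_jE_j=\pa_yf_0$.

\begin{lem}\label{eta}
The six classes $\eta_j=[x^{N-1}z^iw^kE_j]$ span $H_{ik}$. Moreover
\[
\sum_j\eta_j=0,\qquad\sum_jQ(u_j)\eta_j=0,\qquad\sum_j\nu_jQ(u_j)=0.
\]
\end{lem}

\begin{proof}
Let $\omega_j=\nu_j\,du/((u-u_j)\Theta)$. Then $\sigma(\omega_j)=-\eta_j/(\gamma(\nu_1)\gamma(\nu_5)\gamma(\nu_6))$. We have $d(1/\Theta)=-\sum\omega_j$. Since $Q=\Theta+O(u^{-1})$, the rational function $Q'-Q\Theta'/\Theta$ is $O(u^{-2})$. It therefore equals $-\sum\nu_jQ(u_j)/(u-u_j)$, and its residues sum to zero. In particular $d(Q/\Theta)=-\sum Q(u_j)\omega_j$. This proves the three identities.

Suppose that $d(\psi/\Theta)$ is a linear combination of the $\omega_j$. Since $\nu_j>0$, the function $\psi$ has no pole at $u_j$, so it is a polynomial. At infinity $\psi/\Theta=\mathrm{const}+O(u^{-N})$, so $\psi\in\C Q+\C$. Thus the six $\omega_j$ satisfy at most two independent relations in $H^1(\Theta)$, and hence span it. Now apply Lemma \ref{sigma}.
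\end{proof}

Define
\[
a_j=Q_{10}(u_j),\qquad b_j=Q_{01}(u_j),\qquad c_j=Q_{11}(u_j),
\]
\[
v_1=z\sum_ja_jE_j,\qquad v_2=w\sum_jb_jE_j.
\]
From now on the $\nu_j$ are the exponents of $\Theta_{11}$. Thus $\nu_j=d-\frac13$ for $j\leq4$, and $\nu_5=\nu_6=\frac23$. Put $(\theta_1,\dots,\theta_6)=(0,0,0,0,c_6,-c_5)$ and
\begin{equation}\label{Xi}
\Xi=\sum_{j<m}\nu_j\nu_m\frac{\theta_j-\theta_m}{u_j-u_m}(a_j-a_m)(b_j-b_m).
\end{equation}

\begin{lem}\label{image}
Let $T=T_{f_0}$.
\begin{enumerate}
\item $Tv_1=Tv_2=0$.
\item The image of $T$ contains $H_{00}$, $H_{10}$, $H_{01}$, $H_{20}$ and $H_{21}$.
\item If $\Xi\neq0$, then $H_{11}=T(zw\,\C[x,y]_2)+\C[hv_1v_2]$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{eta} gives (1). It also gives (2) for $H_{00},H_{10},H_{01}$, because $N-1\geq4d$ in these cases.

Next apply Lemma \ref{block2} with $z$ and $w$ interchanged, and with $L=l_5$. Then $q=\kappa x^4+(u_5-u_6)xw^3$, where $\kappa=g(1,u_5)$. Part (1) of that lemma shows that $H_{2k}$ is spanned by $[z^2x^{2-k}w^k]$. Since $3xq_x-wq_w=12\kappa x^4$, part (2) gives
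\[
(3m+2-k)[z^2x^mw^k]=-12\kappa[z^2x^{m+4}w^k]\qquad(m+k\equiv2\bmod4).
\]
For $k=0,1$ the factor on the left is never zero. Hence $H_{2k}$ is spanned by $[hz^2x^{2-k}w^k]$. This proves (2).

For (3), let $\lambda$ be a linear form on $H_{11}$ which kills $T(zw\,\C[x,y]_2)$ and $[hv_1v_2]$. With $\eta_j=[x^{4d-1}zwE_j]$, write $\lambda(\eta_j)=\nu_j\lambda_j$. For $j,m\leq4$ we have $E_j-E_m\in x\,\C[x,y]_2$, so $\lambda_1=\dots=\lambda_4$. The last two identities of Lemma \ref{eta} then give
\[
c_5(\lambda_5-\lambda_1)+c_6(\lambda_6-\lambda_1)=0.
\]
Since $\Xi\neq0$, we have $(c_5,c_6)\neq0$. So there is a $t\in\C$ with $\lambda_j=\lambda_1+t\theta_j$ for all $j$.

Consider the symmetric matrix $M_{jm}=\lambda([hzwE_jE_m])$. Its rows sum to zero, because
\[
[hzwE_j\,\pa_yf_0]=-[hzw\,\pa_yE_j]\in T(zw\,\C[x,y]_2).
\]
For $j<m$ we have $(u_j-u_m)x=l_m-l_j$, and each product $l_jE_j$ is one of $g$, $l_5z^3$, $l_6w^3$. So \eqref{shift} gives
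\[
(u_j-u_m)[hzwE_jE_m]=
\begin{cases}
(d+\frac23)(\eta_m-\eta_j)&\text{if }m\leq4,\\
\nu_j\eta_m-\nu_m\eta_j&\text{if }m\geq5.
\end{cases}
\]
In both cases $M_{jm}=-\nu_j\nu_m(\lambda_j-\lambda_m)/(u_j-u_m)$. Therefore
\[
0=\lambda([hv_1v_2])=\sum_{j,m}M_{jm}a_jb_m=-\sum_{j<m}M_{jm}(a_j-a_m)(b_j-b_m)=t\,\Xi.
\]
So $t=0$ and all the $\lambda_j$ are equal. Since $\sum\eta_j=0$ and $\sum\nu_j=4d$, they are zero. By Lemma \ref{eta}, $\lambda=0$.
\end{proof}

\subsection{A $p$-adic choice of the six points}

The condition $[h]_{f_0}=0$ leads to equations of Davenport--Zannier type. Solutions of such equations can be constructed from weighted plane trees \cite{PZ} and counted by intersection theory \cite{CP}. We need a solution satisfying two inequalities as well, and we obtain it by lifting a degenerate solution from characteristic $p$. The use of a Bertrand-type prime to control a truncated power series goes back to Schur's work on the exponential series.

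\begin{lem}\label{padic}
There are distinct $u_1,\dots,u_6\in\C$ such that $[h]_{f_0}=0$, $a_5\neq a_6$ and $\Xi\neq0$.
\end{lem}

\begin{proof}
Breusch \cite{B} proved that for $t\geq7$ there is a prime $p\equiv1\pmod3$ between $t$ and $2t$. Taking $t=6d-4$, and noting that $p\equiv1\pmod6$, we get
\begin{equation}\label{prime}
p\equiv1\pmod3,\qquad6d+1\leq p\leq12d-8.
\end{equation}

Step 1: \emph{The equations.} Put $m_1=\dots=m_4=d-\frac23$ and $m_5=m_6=-\frac23$. Set $u_1=0$ and $u_6=1$, and expand
\[
\Lambda=\prod_j(u-u_j)^{m_j}=\sum_{k\geq0}C_k\,u^{4d-4-k},\qquad C_k\in\Z[\tfrac13][u_2,\dots,u_5].
\]
Let $P$ be the polynomial part of $\Lambda$. It is monic of degree $4d-4$. Consider the four equations in four unknowns
\begin{equation}\label{system}
C_{4d-3}=C_{4d-2}=C_{4d-1}=C_{4d}=0.
\end{equation}
They say that $\Lambda=P+O(u^{-5})$. For a solution in a field of characteristic $0$ or $p$, it follows that $P'-P\Lambda'/\Lambda=O(u^{-6})$. Hence
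\begin{equation}\label{ode}
P'-P\sum_j\frac{m_j}{u-u_j}=\frac{\kappa}{\prod_j(u-u_j)}
\end{equation}
for a constant $\kappa$. The left side has only simple poles. So if $\kappa\neq0$, the $u_j$ are distinct and all $m_jP(u_j)$ are nonzero.

At the point $\bar u=(0,0,0,0,1,1)$ we have
\[
C_k=\frac{4\cdot7\cdots(3k+1)}{3^k\,k!}.
\]
By \eqref{prime}, $\bar u$ solves \eqref{system} modulo $p$.

Step 2: \emph{The solution $\bar u$ is isolated over $\overline{\F}_p$.} Consider any solution over $\overline{\F}_p$ in the open set where $\{u_1,\dots,u_4\}$ and $\{u_5,u_6\}$ are disjoint.

Suppose that $\kappa\neq0$. We have $\pa\Lambda/\pa u_j=-m_jP/(u-u_j)+O(u^{-6})$. So the Jacobian matrix of \eqref{system} has entries $-m_jP(u_j)u_j^i$, for $0\leq i\leq3$ and $2\leq j\leq5$. It is invertible by the Vandermonde formula, and the solution is isolated.

Suppose that $\kappa=0$, so that $P'/P=\sum m_j/(u-u_j)$. Partition the indices into blocks according to the value of $u_j$. For each block, the integer $t=3\sum m_j$, with the sum taken over the block, satisfies $t\equiv3e\pmod p$. Here $0\leq e\leq4d-4$ is the order of vanishing of $P$ at the corresponding point. If the solution is not $\bar u$, then $\{5\}$ is a block, or $\{1,2,3,4\}$ contains a block of size one or two. These cases give
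\[
t=-2,\qquad t=3d-2,\qquad t=6d-4.
\]
The least non-negative multiples of $3$ congruent to these numbers modulo $p$ are, respectively,
\[
2p-2,\qquad2p+3d-2,\qquad p+6d-4.
\]
By \eqref{prime} they all exceed $12d-12\geq3e$, a contradiction.

Thus every solution in the open set, other than $\bar u$, is isolated. It follows that $\bar u$ is isolated too.

Step 3: \emph{Lifting.} The ring $\Z_p[[u_2,u_3,u_4,u_5-1]]/(C_{4d-3},\dots,C_{4d})$ has dimension at least $1$, and it is Artinian modulo $p$ by Step 2. So it is finite over $\Z_p$, and $p$ is not nilpotent in it. Hence \eqref{system} has a solution in the ring of integers $\cO$ of a finite extension of $\Q_p$, congruent to $\bar u$ modulo the maximal ideal $\gm$. Fix such a solution, and embed the field $\Q(u_2,\dots,u_5)$ in $\C$.

If $\kappa$ were zero, the residue of $P'/P$ at $u_5$ would be $-\frac23$ or $-\frac43$, which is impossible in characteristic $0$. So $\kappa\neq0$ and the $u_j$ are distinct. Equation \eqref{ode} says that $d(P/\Lambda)=\kappa\,du/\Theta_{00}$. Since $\sigma(du/\Theta_{00})$ is a nonzero constant times $[h]_{f_0}$, Lemma \ref{sigma} gives $[h]_{f_0}=0$.

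Step 4: \emph{The inequalities.} Put $\ep=u_5-u_6\in\gm\setminus\{0\}$, and write $g(u)$ for $g(1,u)$. In $\cO((u^{-1}))$ we have
\[
\Theta_{10}=g(u)^d(u-1)\Big(1-\frac{\ep}{u-1}\Big)^{2/3}\equiv g(u)^d\big(u-1-\tfrac23\ep\big)\pmod{\ep^2}.
\]
Similarly $\Theta_{01}\equiv g(u)^d(u-1-\frac13\ep)$. The same congruences hold for the polynomial parts. So all $a_j$ and $b_j$ lie in $\ep\cO$, and
\[
a_5-a_6\equiv b_5-b_6\equiv g(1)^d\ep\pmod{\ep^2}.
\]
As $g(1)$ is a unit, $a_5\neq a_6$.

In \eqref{Xi}, the terms with $m\leq4$ vanish. The terms with $j\leq4<m$ lie in $\ep^2\cO$, because $u_j-u_m$ is then a unit. The remaining term gives
\[
\Xi\equiv\tfrac49(c_5+c_6)\,g(1)^{2d}\,\ep\pmod{\ep^2}.
\]
Modulo $\gm$ we have $\Theta_{11}\equiv u^{4d}(1-u^{-1})^{4/3}$. Hence
\[
c_5\equiv c_6\equiv\sum_{k=0}^{4d}(-1)^k\binom{4/3}{k}=\binom{1/3}{4d}=-\frac{2\cdot5\cdots(12d-4)}{3^{4d}\,(4d)!}\pmod\gm.
\]
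Each factor of the numerator is less than $2p$ and is congruent to $2$ modulo $3$, so it is prime to $p$. The denominator is also prime to $p$. Thus $c_5+c_6$ is a unit, and $\Xi\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{K3}}

Take $f_0$ as in Lemma \ref{padic}. It lies in $V^0$, and at $f_0$ we have $H^{(k)}=H_{0k}\oplus H_{1k}\oplus H_{2k}$.

For $f\in V^0$ near $f_0$, the class $[h]_f$ lies in $H^{(0)}$. By Lemma \ref{image}(2), the resulting map to $H^{(0)}$ is a submersion at $f_0$. By Lemma \ref{image}(1), its differential kills $v_1\in V^0$. So there is a holomorphic arc
\[
f_s=f_0+sv_1+O(s^2)\qquad\text{in }\cN(h)\cap V^0.
\]
We show that for small $s\neq0$ the image of $T_{f_s}$ contains each $H^{(k)}$.

For $H^{(0)}$ this holds at $s=0$, hence for small $s$.

For $H^{(1)}$, Lemma \ref{image}(1) and \eqref{deriv} give
\[
\lim_{s\to0}T_{f_s}(v_2/s)=[hv_1v_2]_{f_0}.
\]
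By Lemma \ref{image}(2) and (3), this vector and the part of the image of $T_{f_0}$ lying in $H^{(1)}$ together span $H^{(1)}$. So the image of $T_{f_s}$ contains vectors of $H^{(1)}$ which converge to a basis of $H^{(1)}$ as $s\to0$. For small $s\neq0$ they form a basis.

For $H^{(2)}$, write $f_s=F_s+L_sw^3$. Then
\begin{align*}
L_s&=l_6+sa_6z+O(s^2),\\
F_s&=g+l_5z^3+sz\Big(a_5z^3+\sum_{j\leq4}a_jE_j\Big)+O(s^2).
\end{align*}
The point with $x=L_s=0$ and $z=1$ has $y=-sa_6+O(s^2)$. The value of $F_s$ there is $s(a_5-a_6)+O(s^2)$, which is nonzero for small $s\neq0$. So Lemma \ref{block2}(3) applies.

This proves Theorem \ref{K3}, and with it Theorem \ref{main}(1). \qed

\section{Emptiness of $\cN(\delta)$ in higher dimension}\label{s:empty}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $n\geq5$ and $d\geq2$. The coefficients of the Hilbert series of $S/J_f$ are symmetric and unimodal, and its degree is $n(n-2)\geq3n$. Hence
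\[
\dim(S/J_f)_{2n}\geq\dim(S/J_f)_n=\dim B-n^2.
\]
Also $\dim B=\binom{2n-1}{n}\geq\binom{2n-1}{3}\geq2n^2$. Therefore
\[
r(n,d)\geq1+2(\dim B-n^2)>\dim B.
\]
Let $W$ be $R_d$ or $R_{\leq d}$. By \eqref{euler}, the map $W\to H_f$ has rank $r(n,d)$ for every $f\in B$. So the variety $\{(f,h)\in B\times W\mid[h]_f=0\}$ has dimension less than $\dim W$. Its image in $W$ lies in a proper closed subset, and $\cN(h)=\emptyset$ for $h$ outside that subset. The linear maps $\C[\pa]_d\to R_d$ and $\C[\pa]_{\leq d}\to R_{\leq d}$ are surjective, so the assertion follows.
\end{proof}

\begin{rem}
The first order case of Theorem \ref{main}(1) does not extend to all flag varieties. Let $X\subset\PP^{10}$ be a smooth quadric, let $G=SO_{11}$ with Lie algebra $\mathfrak g$, and let $T$ be a maximal torus. If $\delta$ is the derivative in the direction $h\in V^\vee$, then $f\in\cN(\delta)$ if and only if $h\in\mathfrak gf$; see \cite[Lemma 8.2]{CHLY} and \cite[\S4]{HLYY}.

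Let $V'\subset V^\vee$ be the sum of the nonzero weight spaces. Semisimple elements are dense in $\mathfrak g$, so every $h$ with $\cN(\delta)\neq\emptyset$ lies in the closure of $G\cdot V'$. This closure has dimension at most $\dim V'+\dim G/T=\dim V'+50$. On the other hand $V^\vee\cong\mathrm{Sym}^9\C^{11}/\mathrm{Sym}^7\C^{11}$, and its zero weight space has dimension $\binom95-\binom85=70$. Hence $\cN(\delta)=\emptyset$ for general $h$. We do not classify here the flag varieties for which the analogue of Theorem \ref{main}(1) holds.
\end{rem}

\end{document}
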